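# The chromatic number of preferential attachment graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the limiting chromatic number of the preferential attachment graph with $m$ edges per vertex, asymptotically as $m\to\infty$ and uniformly over all power-law exponents $\tau>2$. For every fixed $\tau$, including the Barabási–Albert model, it is $(1+o(1))m/\log m$, and we also find the second-order term. There is a phase transition at $\tau-2\sim(\log m)/m$. Below it we find the exact value, $\min\{m+1,\lfloor 1/(\tau-2)\rfloor+2\}$, outside exponentially short intervals of parameters. The upper bounds are attained in polynomial time. These results disprove a conjecture of Lichev that the limit is always $m+1$, and correct his theorem asserting this for $\tau<3$.

## 1. Introduction

Fix an integer $m\ge1$ and a real $\delta>-m$. The preferential attachment graph $G_n=PA_n(m,\delta)$ has vertex set $[n]$. The graph $G_2$ consists of $m$ parallel edges. Each later vertex $t$ sends $m$ edges to $[t-1]$, one at a time, choosing each endpoint with probability proportional to its current degree plus $\delta$. Put
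$$a=m+\delta .$$
The degrees follow a power law with exponent $\tau=2+a/m$, and $\delta=0$ is the Barabási–Albert model.

If $i<j$ are adjacent, we call $i$ a *parent* of $j$, and $j$ a *child* of $i$. Edges are counted with multiplicity. Let $G=\bigcup_nG_n$. Greedy colouring gives $\chi(G_n)\le m+1$. By monotonicity and compactness, $\chi(G_n)=\chi(G)$ for all large $n$.

### Previous results

Kovalenko [8] proved the lower bound $m/((4+o(1))\log m)$ by bounding the independence number. Lichev [9, Theorem 1.1] stated that $\chi(G)=m+1$ almost surely whenever $\delta<0$, and conjectured the same for all $\delta>-m$.

Recently Allen, Dhawan and Noel [1] proved a lower bound of $m/(\log m-\log\log m+1+o(1))$ for the fractional chromatic number of a *uniform* attachment graph. They also proved the upper bound $(1+o(1))m/\log m$ for the *fractional* chromatic number of $m$-degenerate $C_4$-free graphs. No such general bound holds for the ordinary chromatic number, because $m$-degenerate graphs of large girth can need $m+1$ colours [7]. The bounds of Bradač, Fox, Steiner, Sudakov and Zhang [4] require the number of vertices to be bounded in terms of $m$.

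To my knowledge, no upper bound on $\chi(G)$ below $m+1$ was known for any $m$ and $\delta$.

### New results

Throughout, *with high probability* (whp) means with probability tending to $1$ as $m\to\infty$, **uniformly in $\delta>-m$**. Logarithms are natural, and
$$\Lambda=\log m-\log\log m-\log\log\log m-4 .$$

**Theorem 1.** *With high probability the following hold.*

1. *For all $a>0$,*
$$\chi(G)=(1+o(1))\,\frac{m}{\min\{\log m,\ \max\{a,1\}\}}.$$
2. *If $a\ge\log^3m$, and in particular for every fixed $\tau>2$,*
$$\chi(G)=\frac{m}{\log m-\log\log m+O(\log\log\log m)}.$$
3. *If $a\le\Lambda$ and the fractional part of $m/a$ is at most $1-e^{-m}$, then*
$$\chi(G)=\min\{m+1,\ \lfloor m/a\rfloor+2\}.$$
*For the remaining $a\le\Lambda$, the value is this number or one more.*

Theorem 1 follows from two bounds.

**Theorem 2.** *For all $m\ge1$, $\delta>-m$ and $n_0\ge0$, almost surely $G-[n_0]$ contains a clique of order $\min\{m+1,\lfloor m/a\rfloor+2\}$, and its chromatic number $k$ satisfies*
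$$k\log k\ge(1-5a^{-1/3})\,m .$$

**Theorem 3.** *Let*
$$K=\max\big\{\lfloor m/\Lambda\rfloor,\ \lceil m/a+e^{-m}\rceil+1\big\}.$$
*With high probability $\chi(G)\le K$. Moreover, there is a deterministic polynomial-time algorithm, taking $K$ and the labelled graph $G_n$ as input, which whp outputs a proper $K$-colouring for every $n$.*

So these graphs can be coloured efficiently with an asymptotically optimal number of colours. For Erdős–Rényi graphs of large average degree, the best known polynomial-time algorithms lose a factor of two.

**Corollary 4.**

1. *If $1/(\tau-2)\ge m-1$, then $\chi(G)=m+1$ almost surely. If $1/(\tau-2)\le m-1-e^{-m}$, then $\chi(G)\le m$ whp, and for large $m$ the variable $\chi(G)$ is not almost surely constant.*
2. *There is a constant $\chi_*(m,\delta)$ such that almost surely $\chi(G-[n_0])=\chi_*$ for all large $n_0$. For large $m$, this constant satisfies the formulas of Theorem 1.*

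Thus, for large $m$, both the conjecture and Theorem 1.1 of [9] fail once $\tau$ is slightly above $2+1/(m-1)$. The second moment argument in [9, Section 4] treats the appearances of vertex-disjoint subgraphs as independent. This holds only conditionally on the urn variables of Section 2. For example, the edges $\{1,3\}$ and $\{2,4\}$ are negatively correlated.

### Method

Most of the work is in Theorem 3. Greedy colouring fails only on a very sparse set. We enlarge and recolour an exceptional set, a strategy that goes back to Shamir and Spencer [11] and Łuczak [10].

The difficulty here is that every vertex has infinitely many children, and in the exact regime every $K-1$ vertices have infinitely many common children. So there is no colour to waste. We colour each problematic vertex early, at a time determined by an edge-cut condition. The main estimate, Lemma 8, controls the resulting dependencies on all time scales at once.

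## 2. The urn representation

We use the Pólya urn representation of Berger, Borgs, Chayes and Saberi [2], in the form given for all $\delta>-m$ by Garavaglia and Stegehuis [6, Section 3].

Let $\psi_1=1$, and let $\psi_t\sim\mathrm{Beta}\big(a,(t-1)a+(t-2)m\big)$, $t\ge2$, be independent. Put
$$W_t=\prod_{i=2}^t(1-\psi_i)^{-1},\qquad w_t=\psi_tW_t,$$
so that $W_t=w_1+\dots+w_t$. Each vertex $j\ge2$ has $m$ *slots* $(j,\nu)$, one for each edge it sends. Let $U_{j,\nu}<j$ be the endpoint of that edge. The representation states that $G$ can be generated by taking the $U_{j,\nu}$ independent given $\psi=(\psi_t)$, with
$$\mathbb P_\psi(U_{j,\nu}=i)=w_i/W_{j-1}\qquad(i<j).$$

For a vertex set $S$, let $\pi_t(S)=\sum_{i\in S\cap[t]}w_i/W_t$ and $\pi_0(S)=0$. Then
$$\pi_t(S)=(1-\psi_t)\pi_{t-1}(S)+\psi_t\mathbf 1_{t\in S}.\tag{1}$$

Put $\theta=a/(m+a)$, so that $1/\theta=m/a+1$. Let $\mu_t=\mathbb E\psi_t$, which equals $a/(ta+(t-2)m)$ for $t\ge2$. The Beta moment formulas give
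$$\frac\theta t\le\mu_t\le\frac1t,\qquad \operatorname{Var}\psi_t\le\frac{\mu_t^2}{a},\qquad\text{and}\qquad \mathbb E\psi_t^d\le\frac{d!}{t^{d}}\ \text{ if }a\ge1.\tag{2}$$

## 3. Lower bounds: proof of Theorem 2

In this section $m,\delta,n_0$ are fixed, and implied constants may be random. We have $\mu_t=\theta/t+O(t^{-2})$ and $\mathbb E\psi_t^2=O(t^{-2})$. By Kolmogorov's convergence theorem, almost surely
$$\sum_t\psi_t^2<\infty,\qquad\sum_{t\le n}\psi_t=\theta\log n+O(1),\qquad W_n=O(n^\theta).\tag{3}$$

**Cliques.** Let $r=\min\{m,\lfloor1/\theta\rfloor\}$, and fix a set $R$ of at most $r$ vertices. Given $\psi$, a later vertex $t$ is adjacent to all of $R$ with probability at least $\prod_{i\in R}(w_i/W_{t-1})=\Omega(1/t)$. These events are independent over $t$. By Borel–Cantelli, almost surely every such $R$ has infinitely many common children. Adding common children one at a time gives a clique of order $r+1$ in $G-[n_0]$, as claimed.

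**The second bound.** We use a first moment bound averaged over time scales. A related harmonic weighting is used for uniform attachment in [1].

We may assume $\zeta:=a^{-1/3}<1/5$. Let
$$H=\{t>n_0:\psi_t\le(1+\zeta)\mu_t\}.$$
For $\xi=\psi_t/\mu_t$ we have $\xi\mathbf 1_{\xi>1+\zeta}\le(\zeta^{-2}+\zeta^{-1})(\xi-1)^2$. By (2), $\mathbb E[\psi_t\mathbf 1_{t\in H}]\ge(1-2\zeta)\mu_t$ for $t>n_0$. So, as in (3), almost surely
$$\sum_{t\le n}\psi_t\mathbf 1_{t\in H}\ge(1-2\zeta)\theta\log n-O(1).\tag{4}$$

Condition on $\psi$ satisfying (3) and (4), and fix $k$. For a map $f:H\to[k]$, let $p_t\in\mathbb R^k$ have coordinates $p_t(c)=\pi_t(f^{-1}(c))$. Put $z_t=p_{t-1}(f(t))$ for $t\in H$, and $z_t=0$ otherwise.

A fixed map on $H\cap[n]$ is a proper colouring with probability
$$\prod_{t\le n}(1-z_t)^m\le\exp\Big(-m\sum_{t\le n}z_t\Big).$$
There are at most $k^n$ such maps. By Borel–Cantelli, almost surely every proper $f$ satisfies $m\sum_{t\le n}z_t\le n\log k+2\log n$ for all large $n$. Partial summation and the definition of $H$ give
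$$\sum_{t\le n}\psi_tz_t\le(1+\zeta)\,\frac{\log k}{m}\,\theta\log n+O(1).\tag{5}$$

On the other hand, (1) gives
$$\|p_t\|_2^2-\|p_{t-1}\|_2^2=2\psi_t\big(z_t-\|p_{t-1}\|_2^2\big)+O(\psi_t^2),$$
$$\pi_t(H)-\pi_{t-1}(H)=\psi_t\big(\mathbf 1_{t\in H}-\pi_{t-1}(H)\big).$$
Both left sides telescope to $O(1)$. Also $\|p_t\|_2^2\ge\pi_t(H)^2/k$. With all sums over $t\le n$, Cauchy–Schwarz gives
$$\sum\psi_tz_t+O(1)\ \ge\ \frac1k\sum\psi_t\pi_{t-1}(H)^2\ \ge\ \frac{\big(\sum\psi_t\mathbf 1_{t\in H}+O(1)\big)^2}{k\sum\psi_t}\ \ge\ \frac{(1-2\zeta)^2-o(1)}{k}\,\theta\log n .$$
Compare this with (5) and let $n\to\infty$. If a proper $f$ exists, then
$$k\log k\ge\frac{(1-2\zeta)^2}{1+\zeta}\,m\ge(1-5\zeta)m.\qquad\blacksquare$$

## 4. Upper bound: greedy colouring

In Sections 4–6, $m$ is large. We may assume $K\le m$, since otherwise greedy colouring proves Theorem 3. As $K\ge1/\theta+e^{-m}$, we then have $\theta>1/m$ and $a>1$. Put
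$$\eta=\frac{e^{-m}}{2m},\qquad\lambda=\frac{1+\eta}{K},\qquad\kappa=\theta-\lambda,\qquad L=e^{3m^2},\qquad\varepsilon=e^{-m^3}.$$
Then $K\theta\ge1+2\eta$, so $\eta/m\le\kappa\le1$.

Call $Z\subseteq\mathbb N$ **$\sigma$-sparse** if $|Z\cap[t]|\le\sigma t$ for every $t\ge1$.

Let $\phi$ be the greedy colouring: $\phi(t)$ is the least positive integer not used on a parent of $t$. Let
$$B=\{t:\phi(t)>K-50\}.$$

**Lemma 5.** *Let $\gamma_t\in[0,1]$ be constants and $0<q\le1$. Let $I_t$ be adapted indicators with $\mathbb E[I_t\mid\mathcal F_{t-1}]\le q$. Put $Q_0=0$ and $Q_t=(1-\gamma_t)Q_{t-1}+\gamma_tI_t$. Then*
$$\mathbb P\big(\sup_tQ_t>2q^{1/3}\big)\le q^{1/3}\sum_t\gamma_t^2 .$$

*Proof.* We may assume the sum is finite. Let $R_t=\max\{Q_t-q,0\}$. Then
$$Q_t-q\le R_{t-1}+\gamma_t\big(I_t-\mathbb E[I_t\mid\mathcal F_{t-1}]\big),$$
so $\mathbb E[R_t^2\mid\mathcal F_{t-1}]\le R_{t-1}^2+q\gamma_t^2$. Hence $R_t^2+q\sum_{u>t}\gamma_u^2$ is a nonnegative supermartingale. It exceeds $q^{2/3}$ whenever $Q_t>2q^{1/3}$. The maximal inequality finishes the proof. $\blacksquare$

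**Lemma 6.** *With high probability $B$ is $\varepsilon$-sparse.*

*Proof.* Write $\ell=\log m$ and $b=\lceil m/\ell^3\rceil$. For $1\le r\le5$ put
$$k_r=\Big\lceil\frac m{\Lambda+1}\Big\rceil+(r-1)b,\qquad B_r=\{t:\phi(t)>k_r\},\qquad q_r=\ell^{-18(b/7)^{r-1}}.$$
Since $m/\Lambda-m/(\Lambda+1)\ge m/\ell^2$, we have $k_5\le K-50$. So $B\subseteq B_5$.

Condition on $\psi$ and $G_{t-1}$, and let $p_c=\pi_{t-1}(\phi^{-1}(c))$. For $t$ to lie in $B_1$, its $m$ independent choices must include every colour in $[k_1]$. Replace $m$ by a Poisson$(m)$ number of choices, which is at least $m$ with probability at least $1/2$. Using convexity and $\sum p_c\le1$, we find that the conditional probability of $t\in B_1$ is at most
$$2\prod_{c\le k_1}(1-e^{-mp_c})\le2\exp\big(-k_1e^{-m/k_1}\big)\le2\exp(-e^3\log\ell)\le q_1 .$$
Apply Lemma 5 given $\psi$, with $\gamma_t=\psi_t$. By (2), $\mathbb E\sum\psi_t^2\le4$. So by (1), whp $\pi_t(B_1)\le2q_1^{1/3}$ for all $t$.

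A vertex of $B_{r+1}$ has at least $b$ parents in $B_r$. Let $I_t$ indicate that $t\in B_{r+1}$ and $\pi_{t-1}(B_r)\le2q_r^{1/3}$. Its conditional expectation is at most
$$\binom mb\big(2q_r^{1/3}\big)^b\le\big(2e\ell^3q_r^{1/3}\big)^b\le q_r^{b/7}=q_{r+1}.$$
Applying Lemma 5 for $r=1,2,3$ in turn shows that whp $\pi_t(B_4)\le2q_4^{1/3}$ for all $t$. For $r=4$ apply it with $\gamma_t=1/t$, so that $Q_t$ is the ordinary average of $I_1,\dots,I_t$. Then whp $B_5$ is $2q_5^{1/3}$-sparse, and $2q_5^{1/3}\le\varepsilon$. $\blacksquare$

Next we control the urn variables. Let $\mathcal E$ be the event that
$$\frac{W_i}{W_{j-1}}\le m\Big(\frac ij\Big)^\theta\ \text{ for all }i<j,\qquad\text{and}\qquad\sum_{i\le t}(i\psi_i)^2\le mt\ \text{ for all }t.$$

**Lemma 7.** *The event $\mathcal E$ holds whp. On $\mathcal E$, for each endpoint $U=U_{j,\nu}$, each $i<j$ and each fixed $\sigma$-sparse set $Z$,*
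$$\mathbb E_\psi\big[(j/U)^\lambda\mathbf 1_{U=i}\big]\le m\,\psi_i\,(i/j)^\kappa,\tag{6}$$
$$\mathbb E_\psi\big[(j/U)^\lambda\mathbf 1_{U\in Z}\big]\le e^{2m}\sqrt\sigma.\tag{7}$$

*Proof.* By (2) and Kolmogorov's inequality, whp all partial sums of $\sum(\psi_t-\mu_t)$ have absolute value at most $\frac13\log m$. Then
$$W_i/W_{j-1}\le\exp\Big(-\sum_{i<t<j}\psi_t\Big)\le m^{2/3}\Big(\frac{i+1}j\Big)^\theta\le m(i/j)^\theta .$$
The variables $(i\psi_i)^2$ are independent, with means at most $2$ and variances at most $24$. By Chebyshev's inequality, their sum up to $2^r$ exceeds $m2^{r-1}$ with probability $O(2^{-r}m^{-2})$. Summing over $r\ge0$ gives the second condition of $\mathcal E$.

Inequality (6) is immediate from $w_i=\psi_iW_i$. By Cauchy–Schwarz, $\sum_{i\in Z\cap[t]}i\psi_i\le\sqrt{m\sigma}\,t$ for all $t$. Since $i^{\kappa-1}$ is nonincreasing, partial summation gives
$$\sum_{i\in Z,\ i<j}\psi_i(i/j)^\kappa\le\sqrt{m\sigma}\sum_{i<j}i^{\kappa-1}j^{-\kappa}\le\sqrt{m\sigma}/\kappa .$$
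Now (7) follows from (6) and $m^{3/2}/\kappa\le e^{2m}$. $\blacksquare$

## 5. Anchored sets

Let $T\ge0$ be an integer. A finite vertex set $S$ is **$T$-anchored** if, for every integer $y\ge T$, every component of $G[S\setminus[y]]$ sends at least $K$ edges to $[y]$. The endpoints of these edges in $[y]$ need not belong to $S$.

The reason for this definition is as follows. A given edge of a vertex $j$ reaches $[y]$ with probability about $(y/j)^\theta$, and $\sum_j(y/j)^{K\theta}$ converges because $K\theta>1$. So anchored sets rarely reach far into the future.

A *tip* of $S$ is a vertex of $S$ with no child in $S$. Let $e_Y(S)$ be the number of edges whose later end is in $S$ and whose earlier end is in $S\cup Y$.

**Lemma 8.** *Let $Y$ be either $B$ or $\varnothing$. Let $T,N,x,h$ be positive integers and $0<\sigma<1$. Consider the event that $\mathcal E$ holds, $Y$ is $\sigma$-sparse, and there is a $\sigma$-sparse $T$-anchored set $S$ with $N$ vertices, at most $x$ tips, and $e_Y(S)\ge N+h$. Its probability is at most*
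$$L^N\sigma^{h/2}\sum_{\rho\le x}\frac{T^\rho}{\rho!}.$$

*Proof.* **Step 1: a spanning forest.** Given such an $S$, we build a rooted spanning forest $F$ of $G[S]$, with arcs directed away from the roots.

Insert the vertices of $S\setminus[T]$ in decreasing order. Join each new vertex by one edge to every existing component to which it is adjacent in $G$. Root each resulting tree at its largest vertex. Then, for each $u\in S\cap[T]$, add an arc to $u$ from one of its children in $S$. If it has none, make $u$ a root.

Every root is a tip, so $F$ has $\rho\le x$ roots. Call an arc $i\to j$ *ascending* if $i<j$. Both ends of an ascending arc exceed $T$.

For $y\ge T$, the graphs $F$ and $G$ induce the same components on $S\setminus[y]$. The number of these components is therefore the number of roots above $y$, plus the number of arcs $i\to j$ with $i\le y<j$. Since $S$ is anchored, $K$ times this number is at most the number of slots $(j,\nu)$ with $j\in S$ and $U_{j,\nu}\le y<j$.

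Multiply this inequality by $\lambda\log(1+1/y)$, sum over $y\ge T$, and exponentiate. As $K\lambda=1+\eta$, we obtain
$$1\le g(F)\prod_{j\in S}\prod_{\nu=1}^m\Big(\frac j{U_{j,\nu}}\Big)^\lambda,\tag{8}$$
where
$$g(F)=\prod_{\text{roots }r}\min\{1,T/r\}^{1+\eta}\prod_{\text{ascending }i\to j}(i/j)^{1+\eta}.$$
All slots in (8) exist, because $\sigma<1$ implies $1\notin S$.

**Step 2: the probability of one configuration.** The forest has fewer than $N$ edges. So at least $h$ slots of $S$ that are not used by $F$ have their endpoints in $S\cup Y$. Mark $h$ of them.

Now fix a rooted forest $F$ on a $\sigma$-sparse set $S$ of size $N$. Fix also the slots that realise its edges and the $h$ marked slots. Given $F$, there are at most $m^N2^{mN}$ choices of slots.

Condition on $\psi\in\mathcal E$. We bound the probability of this configuration by the expectation of the right side of (8), multiplied by the indicators of the conditions on the slots. For a marked slot of $j$, we include the condition that $Y\cap[j-1]$ is $\sigma$-sparse.

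The set $Y\cap[j-1]$ is determined by $G_{j-1}$, and the slots of $j$ are independent of each other and of $G_{j-1}$. So we can integrate out the vertices in decreasing order, using Lemma 7:

- a slot realising a forest edge $\{i<j\}$ contributes at most $m\psi_i(i/j)^\kappa$;
- a marked slot contributes at most $e^{2m}\sqrt{2\sigma}$;
- any other slot of $S$ contributes at most $e^{2m}$, by (7) with $Z=\mathbb N$.

The conditional probability is thus at most
$$(2e^{2m})^{mN}\sigma^{h/2}\,g(F)\prod_{\{i<j\}\in F}\psi_i(i/j)^\kappa.\tag{9}$$

**Step 3: summing over forests.** We take the expectation of (9) over all $\psi$. Let $c_i$ be the number of arcs leaving $i$. The exponent of $\psi_i$ is at most $c_i+1$, and $(c_i+1)!\le2^{c_i}c_i!$. By (2),
$$\mathbb E\prod_{\{i<j\}\in F}\psi_i\le2^N\prod_{i\in S}c_i!\prod_{\{i<j\}\in F}\frac1i .$$

There are $\rho!\prod_i c_i!$ ways to order the roots of $F$ and the arcs leaving each vertex. Hence
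$$\sum_{F\text{ with }\rho\text{ roots}}\Big(\prod_ic_i!\Big)\,g(F)\prod_{\{i<j\}\in F}\frac1i\Big(\frac ij\Big)^\kappa\tag{10}$$
equals $1/\rho!$ times the corresponding sum, without the factorials, over ordered forests.

An ordered forest on $N$ vertices has one of at most $4^N$ unlabelled shapes. For each shape, drop all restrictions on the vertex labels and sum over them, starting from the leaves. The sums that arise are
$$\sum_{i<j}\frac1i\Big(\frac ij\Big)^\kappa\le\frac1\kappa,\qquad\sum_{j>i}\frac1i\Big(\frac ij\Big)^{1+\eta+\kappa}\le\frac1\eta,\qquad\sum_{r\ge1}\min\{1,T/r\}^{1+\eta}\le T\Big(1+\frac1\eta\Big).$$
They correspond to a descending arc from a given $j$, an ascending arc from a given $i$, and a root. So each non-root contributes at most $2m/\eta$, and each root at most $2mT/\eta$. Therefore (10) is at most $(8m/\eta)^NT^\rho/\rho!$.

The lemma follows because $m2^m\cdot(2e^{2m})^m\cdot16m/\eta\le L$. $\blacksquare$

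We will use the elementary bound
$$\sum_{\rho\le x}T^\rho/\rho!\le(e/\beta)^x\qquad\text{whenever }0<\beta\le1\text{ and }T\le x/\beta.\tag{11}$$

**Proposition 9.** *With high probability $G$ has the following properties.*

- **(P1)** *$B$ is $\varepsilon$-sparse.*
- **(P2)** *For every $\varepsilon$-sparse set $Z$, the set of vertices with a parent in $Z$ is $\varepsilon^{1/3}$-sparse.*
- **(P3)** *For integers $T\ge1$ and $x>\varepsilon T$, there is no $\varepsilon^{1/4}$-sparse $T$-anchored set $S$ with $|S|\le51x$, at most $x$ tips, and $e_B(S)\ge|S|+24x$.*
- **(P4)** *For every finite $\varepsilon$-sparse set $S$ with $|S|\ge2$, the graph $G[S]$ has an edge cut with fewer than $K$ edges.*

*Proof.* Property (P1) is Lemma 6. We bound the probability that each other property fails while (P1) and $\mathcal E$ hold.

**(P2).** A failure at time $T$ depends only on $Z\cap[T]$. This set must be nonempty, so $T\ge1/\varepsilon$, and there are at most $(e/\varepsilon)^{\varepsilon T}$ choices for it. Given $\psi\in\mathcal E$, vertices have a parent in this fixed set independently. By (7), each does so with probability at most $p=me^{2m}\sqrt\varepsilon$. By the exponential Markov inequality, the failure probability is at most
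$$\sum_{T\ge1/\varepsilon}(e/\varepsilon)^{\varepsilon T}e^{2pT-\varepsilon^{1/3}T}\le\sum_{T\ge1/\varepsilon}e^{-\varepsilon^{1/3}T/2}=o(1).$$

**(P3).** Given $x$, there are at most $51x^2/\varepsilon$ choices of $T$ and $N=|S|$. Apply Lemma 8 with $Y=B$, $\sigma=\varepsilon^{1/4}$ and $h=24x$. By (11), the failure probability is at most
$$\sum_{x\ge1}\frac{51x^2}{\varepsilon}L^{51x}\varepsilon^{3x}(e/\varepsilon)^x\le\sum_{x\ge1}51x^2(eL^{51}\varepsilon)^x=o(1).$$

**(P4).** Suppose $G[S]$ is $K$-edge-connected. Put $N=|S|$ and $T=\min S$. For $y\ge T$, a component of $G[S\setminus[y]]$ is a proper subset of $S$, and all its edges to the rest of $S$ go to $[y]$. So $S$ is $T$-anchored. It is $\sigma$-sparse for $\sigma=\min\{\varepsilon,N/T\}$, and it spans at least $KN/2\ge9N$ edges.

Apply Lemma 8 with $Y=\varnothing$, $x=N$ and $h=8N$. By (11), the failure probability is at most
$$\sum_{N,T}L^N\sigma^{4N}(e/\sigma)^N\le\sum_{N,T}(eL\varepsilon)^N(N/T)^2=o(1).\qquad\blacksquare$$

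## 6. Repairing the colouring: proof of Theorem 3

This section is deterministic. Assume (P1)–(P4), fix $n$, and work in $G_n$. A subset of $[n]$ is anchored in $G_n$ exactly when it is anchored in $G$.

### The exceptional set

A union of $t$-anchored sets is $t$-anchored, because each of its components above a level $y$ contains a component of one of the sets. So every $X\subseteq[n]$ has a largest $t$-anchored subset, which we call $A_t(X)$. It increases with both $t$ and $X$, and it contains $X\cap[t]$. Also $A_0(X)=\varnothing$ and $A_n(X)=X$. We need two further facts.

**(A)** *The set $A_{t-1}(X)$ is obtained from $A_t(X)$ by deleting the components of $G[A_t(X)\setminus[t-1]]$ that send fewer than $K$ edges to $[t-1]$.*

Indeed, what remains is $(t-1)$-anchored. Conversely, each component of $G[A_{t-1}(X)\setminus[t-1]]$ sends at least $K$ edges to $[t-1]$, so it lies in a component that is not deleted.

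**(B)** *Let $S$ be $T$-anchored and $u\in S$. Adding a parent of $u$ keeps $S$ $T$-anchored. So does adding a component $P$ of $G[A_u(X)\setminus[u]]$ that contains a child of $u$.*

To see this, consider a component of the enlarged set above a level $y\ge T$. If it meets $S$, it contains a component of $G[S\setminus[y]]$ and so sends $K$ edges to $[y]$. It can avoid $S$ only in the second case, with $y\ge u$. Then it contains a component of $G[A_u(X)\setminus[y]]$, and the same conclusion holds.

Define
$$D(X)=(B\cap[n])\ \cup\ X\ \cup\ \{u\in[n]:u\text{ has a neighbour in }A_u(X)\}.$$
This set increases with $X$. A **threat** to a vertex $t$ is a parent of $t$ in $D(X)$, or a child of $t$ in $A_t(X)$.

Start with $X=\varnothing$. While some $t\notin X$ has at least $50$ distinct threats, *record* $50$ of them and add $t$ to $X$.

**Lemma 10.** *Throughout this process, $|A_T(X)|\le\varepsilon T$ for every $T\ge1$. In particular, $X$ is $\varepsilon$-sparse.*

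*Proof.* The claim holds initially. Suppose it holds for $X$, and the next step produces $X'=X\cup\{t_0\}$.

We first show that $D(X)\cup\{t_0\}$ is $\varepsilon^{1/4}$-sparse. A vertex $u\le T$ with a neighbour in $A_u(X)$ is either a child of a vertex of $X$, or a parent of a vertex of $A_T(X)$. By (P1) and (P2),
$$|D(X)\cap[T]|\le(2\varepsilon+\varepsilon^{1/3}+m\varepsilon)T .$$
If $t_0<1/\varepsilon$, then $A_{t_0}(X)$ and $B\cap[t_0]$ are empty. Then $D(X)\cap[t_0]$ is also empty, and $t_0$ has no threats, a contradiction. So $\{t_0\}$ is $\varepsilon$-sparse, which proves the assertion.

Fix $T$. Let $S$ be maximal among the $T$-anchored sets that contain $A_T(X')$ and have the following property:

> every vertex of $S\setminus X'$ lies outside $B$ and is a recorded threat of a vertex of $S\cap X'$.

Put $x=|S\cap X'|$. We check the conditions in (P3).

We have $S\subseteq D(X)\cup\{t_0\}$, so $S$ is $\varepsilon^{1/4}$-sparse. Clearly $|S|\le51x$. A recorded threat outside $X'$ is a parent of the vertex that recorded it, so $S$ has at most $x$ tips.

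By (B) and maximality:

- if $u\in S$, every neighbour of $u$ in $A_u(X')$ belongs to $S$;
- every recorded threat of a vertex of $S\cap X'$ belongs to $S\cup B$, and belongs to $S$ if it is a child.

So each vertex of $S\cap X'$ is incident with at least $50$ of the edges counted by $e_B(S)$.

Now let $u\in S\setminus X'$. It was recorded by some $t\in S\cap X'$, at a time when the current set was some $X''\subseteq X$ with $t\notin X''$. Since $u\in D(X'')\setminus(B\cup X'')$, it has a neighbour $v\in A_u(X'')\subseteq A_u(X')$. Then $v\in S$, and $v\ne t$ because $v\in X''$. So $u$ has at least two neighbours in $S$.

Summing degrees gives $2e_B(S)\ge50x+2(|S|-x)$, that is, $e_B(S)\ge|S|+24x$. By (P3), $x\le\varepsilon T$. Hence $|A_T(X')|\le x\le\varepsilon T$. $\blacksquare$

### The colouring

We use the classical gluing argument behind the edge-connectivity of critical graphs [5]. Suppose two disjoint vertex sets are properly coloured with $[K]$ and are joined by fewer than $K$ edges. Each joining edge rules out only one of the $K$ cyclic shifts of the colours on the second set. So some shift gives a proper colouring of the union.

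Let $X$ be the final set, and write $A_t=A_t(X)$ and $D=D(X)$. By Lemma 10, (P4) and recursive gluing, every subset of $X$ induces a $K$-colourable graph.

Call the colours $K-49,\dots,K$ *spare*. We colour in stages $t=1,\dots,n$, so that after stage $t$ exactly the set $[t]\cup A_t$ is coloured.

At stage $t$, first colour $A_t\setminus A_{t-1}$. By (A), each component of this set has fewer than $K$ edges to the vertices already coloured. So it can be glued on.

If $t\in X$, then $t\in A_t$ and the stage is complete. Otherwise, the coloured neighbours of $t$ are its parents and its children in $A_t$. There are two cases.

- **If $t\notin D$, give it the colour $\phi(t)$.** This colour is at most $K-50$, since $t\notin B$. As $t$ has no neighbour in $A_t\supseteq X\cap[t]$, all its coloured neighbours are parents outside $X$. Each of them has its $\phi$-colour or a spare colour, so there is no conflict.
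- **If $t\in D\setminus X$, give it a spare colour.** It has at most $49$ threats. Its other coloured neighbours are parents outside $D$, whose colours are not spare. So a spare colour is available.

This gives a proper $K$-colouring of $G_n$.

The sets $A_t(X)$ can be computed by (A), the set $X$ grows at most $n$ times, and minimum edge cuts can be found in polynomial time. So the whole procedure runs in polynomial time. Properties (P1)–(P4) concern the infinite graph, so whp the procedure succeeds for every $n$. $\blacksquare$

## 7. Proofs of Theorem 1 and Corollary 4

**Proof of Theorem 1.** With high probability $\chi(G)\le\min\{m+1,K\}$.

For part 1, this gives the upper bound. The lower bound follows from the clique in Theorem 2 when $a\le\log m$. When $a\ge\log m$, it follows from the second bound of Theorem 2 together with $\log\chi(G)\le\log(m+1)$.

For part 2, we have $K=\lfloor m/\Lambda\rfloor$ and $a^{-1/3}\le1/\log m$. Hence
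$$\Lambda\le\frac m{\chi(G)}\le\frac{\log K}{1-5/\log m}=\log m-\log\log m+5+o(1).$$

For part 3, we have $K=\lceil m/a+e^{-m}\rceil+1$. This equals $\lfloor m/a\rfloor+2$ under the condition on the fractional part, and is one larger otherwise. The clique in Theorem 2 gives the lower bound. $\blacksquare$

**Proof of Corollary 4.** Since $1/(\tau-2)=m/a$, the two bounds in part 1 follow from Theorems 2 and 3. The first $m+1$ vertices form a clique with positive probability. So $\chi(G)$ is not almost surely constant once $\mathbb P(\chi(G)\le m)>0$.

For part 2, realise the endpoints using independent uniform variables $V_{j,\nu}\in[0,1]$, with
$$U_{j,\nu}\le i\iff V_{j,\nu}\le\prod_{i<t<j}(1-\psi_t).$$
Then $G-[n_0]$ is a function of the independent vectors $(\psi_j,V_{j,1},\dots,V_{j,m})$ with $j>n_0$. The integers $\chi(G-[n_0])$ are nonincreasing in $n_0$. By Kolmogorov's zero–one law, their limit is almost surely a constant $\chi_*$.

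This constant satisfies the lower bounds of Theorem 2. For large $m$ we have $\chi_*\le\chi(G)\le\min\{m+1,K\}$ with positive probability, so $\chi_*\le\min\{m+1,K\}$. The proof of Theorem 1 now applies to $\chi_*$. $\blacksquare$

**Remark.** Some exceptional intervals are necessary in part 3 of Theorem 1. For fixed $m$, the probability $\mathbb P(\chi(G)\ge k)=\sup_n\mathbb P(\chi(G_n)\ge k)$ is lower semicontinuous in $\delta$. So as $m/a$ increases to an integer $j\le m-1$, Theorem 2 gives $\mathbb P(\chi(G)\ge j+2)\to1$, whereas $\lfloor m/a\rfloor+2=j+1$.

**Open questions.** The upper bound requires $m$ to be large, and we have not determined the least $m$ for which the Barabási–Albert graph [3] is $m$-colourable with positive probability. It is also open whether the error $O(\log\log\log m)$ in Theorem 1 can be replaced by $o(1)$.
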